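\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\title{John rounding of convex bodies\protect\\with a nearly linear number of separation queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many algorithms for convex bodies begin by placing the body between two homothetic ellipsoids. John's theorem allows the ratio $n$ in dimension $n$, and no smaller ratio is possible in general. We determine the oracle complexity of finding such a pair, up to logarithmic factors. For every convex body, ratio $O(n\sqrt{\log n})$ can be reached with $\widetilde O(n)$ separation queries or $\widetilde O(n^2)$ membership queries, and both exponents are optimal. Ratio $O(n)$ costs an additional factor $n^\gamma$, for any fixed $\gamma>0$. The established route to these ratios passes through isotropic position, which requires $\widetilde\Omega(n^3)$ membership queries. Our algorithm is a cutting-plane method whose potential combines the determinant of a random zonotope with the entropies of sparse sums of its generators. A first-order comparison gives the outer ellipsoid. Strong concavity of entropy shows that a Gaussian ray has a definite chance of lowering the potential whenever the inner ellipsoid does not fit. Computation between queries is unrestricted. In polynomial time, a nearly linear number of separation queries gives ratio $O(n^{3/2})$, and ratio $\widetilde O(n)$ for symmetric bodies.
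\end{abstract}

\section{Introduction}

Ellipsoidal rounding is a standard first step in volume computation and in integer programming; see the book of Gr\"otschel, Lov\'asz, and Schrijver \cite{GLS88}. John proved that every convex body in $\R^n$ lies between an ellipsoid and its concentric dilate by the factor $n$ \cite{Joh48}. For a body given by an oracle, the shallow-cut ellipsoid method achieves the factor $O(n^{3/2})$ \cite{GLS88}. Kannan, Lov\'asz, and Simonovits reached the factor $O(n)$ by bringing the body close to isotropic position, using $\widetilde O(n^5)$ queries \cite{KLS97}. This cost has since been reduced to $\widetilde O(n^3)$ membership queries by Liu, Peng, Stepin, and Tang, who also proved that isotropic position cannot be found with substantially fewer \cite{LPST26}. Their lower bound leaves open the complexity of approximating John's ratio itself. We show that it is the same as that of linear optimization, up to logarithmic factors.

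Let $n\ge3$, let $B$ be the Euclidean unit ball, and write $|\cdot|$ for the Euclidean norm. The input is a convex body $K\subset RB$ that contains some ball of radius $r$. The numbers $r$ and $R$ are known. A \emph{$\rho$-rounding} of $K$ consists of a point $c$ and an ellipsoid $\cE$ centered at the origin such that
\begin{equation}\label{eq:rounding}
 c+\cE\subset K\subset c+\rho\cE.
\end{equation}
A membership oracle reports whether a query point $y$ belongs to $K$. A separation oracle does the same and, when $y\notin K$, also returns a halfspace that contains $K$ and does not have $y$ in its interior. The choice of halfspace may be adversarial. The cost of an algorithm is its number of queries. Logarithms are natural, and $\widetilde O$ hides powers of $\log(nR/r)$.

\begin{theorem}\label{thm:main}
For every $1\le t\le\sqrt{\log n}$ there is a randomized algorithm that makes
\begin{equation}\label{eq:queries}
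 O\!\left(e^{2t^2}\,n\log^3n\,\log\frac{nR}{r}\right)
\end{equation}
separation queries and, with probability at least $9/10$, returns a $\rho$-rounding of $K$ with
\begin{equation}\label{eq:ratio}
 \rho=O\!\left(\frac{n\sqrt{\log n}}{t}\right).
\end{equation}
In particular, $\widetilde O(n)$ queries give $\rho=O(n\sqrt{\log n})$. For $0<\gamma\le1$, $\widetilde O(n^{1+\gamma})$ queries give $\rho=O(n/\sqrt\gamma)$.
\end{theorem}

The implied constants are absolute. A simplex has no $\rho$-rounding with $\rho<n$, so the last ratio is optimal up to a constant for fixed $\gamma$. The theorem concerns queries only. Between queries the algorithm optimizes over probability measures, and we do not claim a polynomial running time. Appendix~\ref{app:poly} gives polynomial-time algorithms with $O(n\log(nR/r))$ queries, which reach ratio $O(n^{3/2})$ for general bodies and $\widetilde O(n)$ for symmetric ones.

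The proof tolerates small errors in the oracle. It can therefore be combined with the reduction from separation to membership of Lee, Sidford, and Vempala \cite{LSV18}.

\begin{corollary}\label{cor:membership}
Suppose $rB\subset K\subset RB$. With probability at least $4/5$, an $O(n\sqrt{\log n})$-rounding can be found with $\widetilde O(n^2)$ membership queries, and an $O(n/\sqrt\gamma)$-rounding with $\widetilde O(n^{2+\gamma})$ membership queries.
\end{corollary}

A counting argument shows that the exponents $1$ and $2$ cannot be lowered, even if a much larger ratio is accepted.

\begin{proposition}\label{prop:lower}
Let $\rho\ge1$ and $R/r\ge4\rho n^2$. Suppose an algorithm returns a $\rho$-rounding with probability at least $1/2$ for every parallelepiped $K=-K$ with $rB\subset K\subset RB$. Then it makes $\Omega(n)$ queries in the separation model, and $\Omega\bigl(n^2\log(R/(2\rho n^2r))\bigr)$ queries in the membership model.
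\end{proposition}

Thus, for a suitable polynomially bounded value of $R/r$, finding an $\widetilde O(n)$-rounding takes $\widetilde\Theta(n)$ separation queries and $\widetilde\Theta(n^2)$ membership queries. In the membership model this is smaller by a factor $\widetilde\Theta(n)$ than the complexity of isotropic rounding.

To explain the method, let $P\supset K$ be the polytope cut out by the answers received so far. The center-of-gravity method measures progress by the volume of $P$ \cite{Lev65,New65,BV04}. When $P$ is isotropic, a cut within a small constant distance of the origin removes a constant fraction of its volume. Random queries at that distance certify only an inner ball of radius about $n^{-1/2}$. The outer radius of $P$ can be of order $n$, and the ratio $n^{3/2}$ results. To do better, we need a potential that responds to much shallower cuts when $P$ has distant vertices.

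We describe the long directions of $P$ by a random matrix $X$, subject to the condition that the average of the zonotopes generated by its columns fits in $P$. The potential rewards $\log\det(XX^T)$. It also rewards the entropies of random sums of the columns at logarithmically many levels of sparsity. Any chord of $P$, scaled by $1/n$, can be appended to $X$ at constant cost. This bounds the diameter of $P$ by $O(n)$ in the norm given by a matrix mean of $XX^T$. The entropy terms record the $\ell_1$ norm of $X^Ta$ for every direction $a$. Consequently, if a cut with normal $a$ forces this norm to decrease, no other distribution of $X$ can recover the previous value.

Such cuts are found along a Gaussian ray. The normal $a$ at the exit point is an approximate subgradient of the gauge of the body. This gives a one-sided bound on $a\cdot v$ for every $v$. The bound turns an identity for the mean over $X$ into an event of constant probability.

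Several ingredients have familiar origins. Appending one vector to test the optimality of a determinant is the basic step in optimal design and in Khachiyan's rounding algorithm \cite{KW60,Kha96}. The matrix mean is the log-determinant mean studied by Chebbi and Moakher and by Sra \cite{CM12,Sra16}. Subsampling at dyadic rates and reading a norm from a cosine average are techniques from data streams \cite{IW05,KNW10}. What is new here is the potential that combines them, and the proof that a single Gaussian ray lowers it.

Between \cite{KLS97} and \cite{LPST26}, the cost of isotropic rounding was reduced to $\widetilde O(n^4)$ by Lov\'asz and Vempala \cite{LV06} and to $\widetilde O(n^{3.5})$ by Jia, Laddha, Lee, and Vempala \cite{JLLV}. All of these algorithms run in polynomial time, and they also approximate the covariance of $K$, which ours does not. For linear optimization, $\widetilde O(n^2)$ membership queries suffice \cite{LSV18}, and Vempala recently proved a nearly quadratic lower bound \cite{Vem26}.

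Section~\ref{sec:potential} defines the potential and proves the outer inclusion. Section~\ref{sec:cuts} gives a criterion for a cut to lower the potential, and Section~\ref{sec:rays} verifies it for Gaussian rays. Section~\ref{sec:queries} deduces the upper and lower query bounds.

\section{Random zonotopes and the outer ellipsoid}\label{sec:potential}

Fix $t$ as in Theorem~\ref{thm:main}. We use the absolute constants
\[
 p=10^{-7},\qquad D=1+10\sqrt{2/p},\qquad A=224D/p,
\]
which we have not optimized, and the parameters
\begin{equation}\label{eq:parameters}
 J=\lceil\log_2n\rceil,\quad
 L=8\sqrt{\log n},\quad
 \eps=\frac{t}{32AL},\quad
 \eta=\frac{\eps r}{400n^2},\quad
 \tau=\frac12\left(\frac{p}{224(J+1)}\right)^2.
\end{equation}
Note that $\eps\le1/(256A)$ and $\log(r/\eta)=O(\log n)$. Write $h_M(a)=\sup_{x\in M}a\cdot x$ for the support function of a set $M$, and $H$ for differential entropy.

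A \emph{frame} is a matrix $X=(x_1,\ldots,x_k)$ of rank $n$ with columns in $\R^n$. The number $k$ of columns is finite but otherwise arbitrary. A \emph{mixture} is a finitely supported probability measure $\mu$ on frames. Its zonotope is the Minkowski sum
\begin{equation}\label{eq:zonotope}
 Z(\mu)=\sum_X\mu(X)\sum_i[-x_i,x_i],
 \qquad\text{so that}\qquad
 h_{Z(\mu)}(a)=\E_\mu\|X^Ta\|_1.
\end{equation}

For $0\le j\le J$, let $\xi^{(j)}$ be a vector of the appropriate length with independent entries. Each entry is a standard Gaussian with probability $2^{-j}$ and is zero otherwise. Let $\mu_j$ be the law of $X\xi^{(j)}+\eta G$, where $X\sim\mu$ and $G$ is an independent standard Gaussian vector. This law is a finite mixture of nondegenerate Gaussians, and it depends linearly on $\mu$. Define
\begin{equation}\label{eq:F}
 F(\mu)=\frac12\E_\mu\log\det(XX^T)+\frac1{J+1}\sum_{j=0}^JH(\mu_j).
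\end{equation}

\begin{lemma}\label{lem:F}
The function $F$ is concave, and any two mixtures satisfy
\begin{equation}\label{eq:strong}
 F\!\left(\frac{\mu+\mu'}2\right)\ge\frac{F(\mu)+F(\mu')}2
 +\frac1{2(J+1)^2}\Bigl(\sum_{j=0}^J\|\mu_j-\mu'_j\|_{\TV}\Bigr)^2.
\end{equation}
Let $0<\alpha<1$ and $v\in\R^n$, and let $\widetilde\mu$ be the law of the frame $((1-\alpha)X,\alpha v)$ for $X\sim\mu$. Then $Z(\widetilde\mu)=(1-\alpha)Z(\mu)+\alpha[-v,v]$ and
\begin{equation}\label{eq:append}
 F(\widetilde\mu)\ge F(\mu)+2n\log(1-\alpha)
 +\frac12\E_\mu\log\bigl(1+\alpha^2v^T(XX^T)^{-1}v\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first term of $F$ is linear in $\mu$, and entropy is concave. Put $\bar\mu_j=(\mu_j+\mu_j')/2$. The difference $H(\bar\mu_j)-\frac12H(\mu_j)-\frac12H(\mu_j')$ is the average of the relative entropies of $\mu_j$ and $\mu_j'$ with respect to $\bar\mu_j$. By Pinsker's inequality it is at least $\frac12\|\mu_j-\mu_j'\|_{\TV}^2$. Averaging over $j$ and applying Cauchy--Schwarz gives \eqref{eq:strong}.

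The formula for $Z(\widetilde\mu)$ follows from \eqref{eq:zonotope}. With $S=XX^T$,
\[
 \det\bigl((1-\alpha)^2S+\alpha^2vv^T\bigr)
 \ge(1-\alpha)^{2n}\det S\,\bigl(1+\alpha^2v^TS^{-1}v\bigr).
\]
A sample from $\widetilde\mu_j$ is obtained by multiplying a sample from $\mu_j$ by $1-\alpha$ and adding two independent terms. These are a random multiple of $v$ and a Gaussian vector that restores the noise level $\eta$. Adding independent terms cannot decrease entropy, so $H(\widetilde\mu_j)\ge H(\mu_j)+n\log(1-\alpha)$. This proves \eqref{eq:append}.
\end{proof}

Call a polytope $P$ \emph{admissible} if $K\subset P\subset[-R,R]^n$. For such a polytope, set
\begin{equation}\label{eq:potential}
 f_P(u)=\sup\{F(\mu):u+Z(\mu)\subset P\},
 \qquad
 \Psi(P)=\log\int e^{f_P(u)}\,du.
\end{equation}
We say that $\mu$ is \emph{feasible at $u$} when the inclusion in \eqref{eq:potential} holds. Feasible mixtures exist exactly when $u\in\inte P$, and $f_P=-\infty$ elsewhere.

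\begin{lemma}\label{lem:range}
The function $f_P$ is concave and is finite on $\inte P$. If $P'\subset P$, then $f_{P'}\le f_P$. There is a number $\Delta=O(n\log(nR/r))$, determined by the known parameters, such that $\Psi(P)-\Psi(P')\le\Delta$ for all admissible $P$ and $P'$.
\end{lemma}

\begin{proof}
By \eqref{eq:zonotope}, feasibility is a system of linear inequalities in $(u,\mu)$. Concavity therefore follows from Lemma~\ref{lem:F}. Monotonicity in $P$ is clear.

A feasible mixture satisfies $\E_\mu\|X^Te_l\|_1\le R$ for each coordinate vector $e_l$. Hence the operator norm of $X$ has mean at most $nR$. By Jensen's inequality, the first term of $F$ is at most $n\log(nR)$. Each coordinate of a sample from $\mu_j$ has mean absolute value at most $R+\eta\le2R$, so its entropy is at most $\log(4eR)$. Subadditivity of entropy gives $f_P\le n\log(4enR^2)$, and so $\Psi(P)\le n\log(8enR^3)$.

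The body $K$ contains a cube of side $2r/\sqrt n$ with edges parallel to the axes. The single frame $(r/(2\sqrt n))I$ is feasible at every point of the concentric cube of side $r/\sqrt n$. Since $H(\mu_j)\ge H(\eta G)\ge n\log\eta$, we obtain $\Psi(P)\ge n\log(r^2\eta/(2n))$. The difference of the two bounds is $O(n\log(nR/r))$.
\end{proof}

For each $u\in\inte P$, choose a mixture $\mu^u$ that is feasible at $u$ and satisfies
\begin{equation}\label{eq:nearopt}
 F(\mu^u)\ge f_P(u)-\tau.
\end{equation}
The choice can be made measurable. Indeed, take a mixture within $\tau/2$ of the supremum at a point $u_0$, and shrink it slightly by applying Lemma~\ref{lem:F} with $v=0$. Since $f_P$ is continuous on $\inte P$, the result is feasible and satisfies \eqref{eq:nearopt} throughout a neighborhood of $u_0$. Countably many such neighborhoods cover $\inte P$.

Let $U$ have the log-concave density $e^{f_P-\Psi(P)}$. Given $U$, draw $X$ from $\mu^U$, and put $S=XX^T$. The center and the ellipsoid associated with $P$ are
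\begin{equation}\label{eq:mean}
 c=\E U,\qquad \cE_P=C^{1/2}B,
 \qquad\text{where}\qquad
 \E(S+C)^{-1}=\tfrac12C^{-1}.
\end{equation}

A positive definite solution $C$ always exists. The map $T(C)=(2\E(S+C)^{-1})^{-1}$ is continuous and preserves the order on positive definite matrices. Since $S$ is positive definite, there are numbers $0<b_0<b_1$ such that each of the events $S\succeq3b_0I$ and $S\preceq b_1I/3$ has probability at least $2/3$. Then $T(b_0I)\succeq b_0I$ and $T(b_1I)\preceq b_1I$. The iterates of $T$ starting from $b_0I$ therefore increase to a fixed point.

\begin{lemma}\label{lem:outer}
Every admissible polytope satisfies
\begin{equation}\label{eq:outer}
 K\subset P\subset c+400n\,\cE_P,
 \qquad
 rB\subset200n\,\cE_P.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x,x'\in P$, and put $v=(x-x')/2$ and $\alpha=1/(100n)$. For $u\in\inte P$ let $u'=(1-\alpha)u+\alpha(x+x')/2$. Apply Lemma~\ref{lem:F} to $\mu^u$. The resulting mixture is feasible at $u'$, because
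\[
 u'+(1-\alpha)Z(\mu^u)+\alpha[-v,v]
 =(1-\alpha)\bigl(u+Z(\mu^u)\bigr)+\alpha[x',x]\subset P.
\]
Therefore
\begin{equation}\label{eq:compare}
 f_P(u')-f_P(u)\ge-\tau+2n\log(1-\alpha)
 +\frac12\E_{\mu^u}\log(1+\alpha^2v^TS^{-1}v).
\end{equation}
The map $u\mapsto u'$ has Jacobian $(1-\alpha)^n$, so $\E e^{f_P(U')-f_P(U)}\le(1-\alpha)^{-n}$. Jensen's inequality and \eqref{eq:compare} give
\[
 \E\log(1+\alpha^2v^TS^{-1}v)\le2\tau-6n\log(1-\alpha)\le\frac1{10}.
\]
By Markov's inequality, $v^TS^{-1}v>\alpha^{-2}$ with probability less than $1/4$.

The matrix $(S+C)^{-1}$ is bounded above by both $S^{-1}$ and $C^{-1}$. Use the second bound on this exceptional event and the first on its complement. By \eqref{eq:mean},
\[
 \tfrac12v^TC^{-1}v\le\alpha^{-2}+\tfrac14v^TC^{-1}v.
\]
Thus $v\in200n\,\cE_P$. Taking $x'=c$ proves the first assertion. Taking antipodal points of a ball of radius $r$ in $K$ proves the second.
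\end{proof}

\section{Sparse sums and shallow cuts}\label{sec:cuts}

For a real vector $\beta$ of any finite length, define
\begin{equation}\label{eq:W}
 W(\beta)=\sum_i\min\{1,|\beta_i|,n\beta_i^2\},
 \qquad
 \Phi(\beta)=\sum_{j=0}^J\Bigl(1-\E\cos\bigl(2^j\xi^{(j)}\cdot\beta\bigr)\Bigr).
\end{equation}
The first quantity is a truncated $\ell_1$ norm. The second is built from bounded functions of the sparse sums, so it can be controlled by total variation distance.

\begin{lemma}\label{lem:W}
The following statements hold.
\begin{enumerate}
\item[(i)] If $|\beta|\ge1$, then $W(\beta)\ge1$.
\item[(ii)] If $\beta\cdot\zeta\ge\|\zeta\|_\infty+|\zeta|/\sqrt n$ for some $\zeta\ne0$, then $W(\beta)\ge1$.
\item[(iii)] Always $0\le\Phi(\beta)\le4\|\beta\|_1$. If $W(\beta)\ge1$, then $\Phi(\beta)\ge1/7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each term of $W$ is at least $\min\{1,\beta_i^2\}$, which gives (i). If $W(\beta)<1$, then $|\beta_i|<1$ for every $i$. Treating the entries with $|\beta_i|\ge1/n$ and $|\beta_i|<1/n$ separately yields
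\[
 \beta\cdot\zeta\le W(\beta)\|\zeta\|_\infty+\sqrt{W(\beta)/n}\,|\zeta|.
\]
This proves (ii).

For (iii), put $q_{ij}=2^{-j}(1-\exp(-4^j\beta_i^2/2))$. The $j$th expectation in \eqref{eq:W} equals $\prod_i(1-q_{ij})$. Since $1-e^{-x}$ is subadditive on $[0,\infty)$, it follows that
\begin{equation}\label{eq:Phibounds}
 1-\exp\Bigl(-\sum_{i,j}q_{ij}\Bigr)\le\Phi(\beta)\le\sum_{i,j}q_{ij}.
\end{equation}
Let $m_{ij}=\min\{2^{-j},2^j\beta_i^2\}$, so that $m_{ij}/3\le q_{ij}\le m_{ij}$. Summing two geometric series gives $\sum_jm_{ij}\le4|\beta_i|$, which proves the upper bound.

For the lower bound, choose one index $j$ for each $i$. Take $j=0$ if $|\beta_i|\ge1$, and $j=J$ if $|\beta_i|<2^{-J}$. Otherwise choose $j$ with $2^{-j}\le|\beta_i|<2^{1-j}$. In every case $m_{ij}\ge\frac12\min\{1,|\beta_i|,n\beta_i^2\}$. Hence $\sum_{i,j}q_{ij}\ge W(\beta)/6$. The conclusion follows from \eqref{eq:Phibounds} and $1-e^{-1/6}>1/7$.
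\end{proof}

We use two standard facts about a real log-concave random variable $Y$ with standard deviation $\sigma>0$. It exceeds its mean with probability at least $1/e$, and its density is at most $1/\sigma$ \cite[Lemmas~5.4 and~5.5]{LV07}. Together they give
\begin{equation}\label{eq:grunbaum}
 \Pr(Y>\E Y+\sigma/10)\ge\frac1e-\frac1{10}>\frac14.
\end{equation}

\begin{lemma}\label{lem:cut}
Let $P$ be admissible, with $U$, $X$, $c$, and $C$ as in Section~\ref{sec:potential}. Suppose that $a^TCa=1$, $s\ge\eps$, $\lambda\ge As$, and
\begin{equation}\label{eq:criterion}
 \Pr\bigl(W(X^Ta/\lambda)\ge1\bigr)\ge p.
\end{equation}
Then every admissible $P'\subset P\cap\{x:a\cdot(x-c)\le s\}$ satisfies
\begin{equation}\label{eq:drop}
 \Psi(P')\le\Psi(P)-p\tau/8.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be the standard deviation of $a\cdot U$. If $\sigma>10s$, then \eqref{eq:grunbaum} shows that $U\notin P'$ with probability at least $1/4$. Since $f_{P'}\le f_P$, the potential falls by at least $\log(4/3)$.

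Assume now that $\sigma\le10s$. By Chebyshev's inequality and the definition of $D$,
\begin{equation}\label{eq:slack}
 s-a\cdot(u-c)\le Ds
\end{equation}
holds at $u=U$ with probability at least $1-p/2$. Let $\Omega$ be the set of $u\in\inte P$ for which \eqref{eq:slack} holds and $\mu^u\{W(X^Ta/\lambda)\ge1\}\ge p/4$. Then \eqref{eq:criterion} gives $p\le p/2+p/4+\Pr(U\in\Omega)$. Hence $\Pr(U\in\Omega)\ge p/4$.

Fix $u\in\Omega$, write $\mu=\mu^u$, and let $\mu'$ be any mixture with $u+Z(\mu')\subset P'$. Equations \eqref{eq:zonotope} and \eqref{eq:slack} imply $\E_{\mu'}\|X^Ta\|_1\le Ds$. By Lemma~\ref{lem:W}(iii),
\begin{equation}\label{eq:separate}
 \E_\mu\Phi(X^Ta/\lambda)\ge\frac p{28},
 \qquad
 \E_{\mu'}\Phi(X^Ta/\lambda)\le\frac{4D}{A}=\frac p{56}.
\end{equation}

We convert this difference into total variation distance. For each $j$,
\[
 \int\cos\Bigl(\frac{2^ja\cdot y}{\lambda}\Bigr)\,d\mu_j(y)
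 =\kappa_j\,\E_\mu\E\cos\Bigl(2^j\xi^{(j)}\cdot\frac{X^Ta}{\lambda}\Bigr),
 \qquad
 \kappa_j=\exp\Bigl(-\frac{4^j\eta^2|a|^2}{2\lambda^2}\Bigr).
\]
The same identity holds for $\mu'$. The second inclusion in \eqref{eq:outer} gives $|a|\le200n/r$. Also $2^j\le2n$ and $\lambda\ge\eps$. The choice of $\eta$ therefore ensures $\kappa_j\ge e^{-1/2}>1/2$. Since the cosine has oscillation two, \eqref{eq:separate} implies
\[
 \sum_{j=0}^J\|\mu_j-\mu_j'\|_{\TV}\ge\frac14\cdot\frac p{56}=\frac p{224}.
\]

Both mixtures are feasible at $u$ for the old polytope $P$, and so is their average. By \eqref{eq:strong}, \eqref{eq:nearopt}, and the definition of $\tau$,
\[
 f_P(u)\ge\frac{f_P(u)-\tau+F(\mu')}2+\tau.
\]
Thus $F(\mu')\le f_P(u)-\tau$. Taking the supremum over $\mu'$ shows that $f_{P'}\le f_P-\tau$ on $\Omega$. Consequently,
\[
 e^{\Psi(P')-\Psi(P)}\le1-\frac p4(1-e^{-\tau})\le1-\frac{p\tau}8,
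\]
which proves \eqref{eq:drop}.
\end{proof}

\section{Gaussian rays and the inner ellipsoid}\label{sec:rays}

We allow errors in the oracle. On a query $y$, an oracle of \emph{tolerance} $\delta$ has two options. It may accept, provided that $y\in K+\delta B$. Otherwise it returns a halfspace
\begin{equation}\label{eq:weak}
 \{x:a\cdot x\le b\}\supset K,
 \qquad a\ne0,\qquad b\le a\cdot y+\delta|a|.
\end{equation}
An exact separation oracle has tolerance zero.

One \emph{round} starts from an admissible polytope $P$. It determines $c$ and $C$ from \eqref{eq:mean}, draws $z$ from the centered Gaussian law with covariance $C$, and queries the points
\begin{equation}\label{eq:ray}
 c+2^{-i}z,\qquad 0\le i\le\lceil\log_2(4\sqrt n/\eps)\rceil.
\end{equation}
The new polytope $P'$ is the intersection of $P$ with all the returned halfspaces, so it is again admissible. A round makes $O(\log n)$ queries. The algorithm never samples the pair $(U,X)$; in the analysis we take this pair independent of $z$.

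\begin{lemma}\label{lem:ray}
Suppose the oracle has tolerance at most $\eta$. If $c+\eps\cE_P\not\subset K$, then with probability at least $e^{-2t^2}/6$ over $z$, inequality \eqref{eq:drop} holds for all valid answers of the oracle.
\end{lemma}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:cut}. They are unchanged when points are replaced by $C^{-1/2}(x-c)$, frames by $C^{-1/2}X$, and normals by $C^{1/2}a$. We may thus work in coordinates with $c=0$ and $C=I$. Lemma~\ref{lem:outer} gives $\eta B\subset\eps\cE_P$ in the original coordinates, so the tolerance in the new ones is at most $\eps$.

Put $Q=S(S+I)^{-1}$ and $w_i=(S+I)^{-1}x_i$. By \eqref{eq:mean},
\begin{equation}\label{eq:Q}
 0\preceq Q\preceq I,\qquad \E Q=\tfrac12I,\qquad
 Qz=X\zeta,\quad\text{where }\zeta_i=w_i\cdot z.
\end{equation}
Moreover, $\sum_iw_iw_i^T=S(S+I)^{-2}\preceq I/4$. Hence
\begin{equation}\label{eq:w}
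 |w_i|\le\tfrac12,\qquad \sum_i|w_i|^2\le\tfrac n4,\qquad |\zeta|\le\tfrac12|z|.
\end{equation}

Since $\eps B\not\subset K$, there is a unit vector $\theta$ with $h_K(\theta)<\eps$. Let $N$ be the gauge of the enlarged body
\[
 K'=\conv(K\cup\{0\})+\eps B,
\]
that is, $N(v)=\inf\{s>0:v\in sK'\}$. This function is convex, positively homogeneous, and $(1/\eps)$-Lipschitz. For all $a$ and $v$,
\begin{equation}\label{eq:gauge}
 a\cdot v\le h_{K'}(a)N(v).
\end{equation}
In particular, $N(v)\ge\theta\cdot v/(2\eps)$.

Write $z=(\theta\cdot z)\theta+z_\perp$ and $m=\E N(z_\perp)$. Below, $\E_X$ and $\Pr_X$ refer to the frame, with $z$ fixed. Consider the conditions
\begin{align}
 &t\le\theta\cdot z\le t+1,\label{eq:g1}\\
 &N(z_\perp)\ge m-3/\eps,\label{eq:g2}\\
 &\E_XN(Qz_\perp)^2\le10(m+2/\eps)^2,\label{eq:g3}\\
 &|z_\perp|^2\le10n,\label{eq:g4}\\
 &\textstyle\Pr_X\bigl(\max_i|w_i\cdot z_\perp|>5\sqrt{\log n}\bigr)\le p.\label{eq:g5}
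\end{align}
The first has probability at least $e^{-2t^2}/3$ and is independent of the others.

The Gaussian Poincar\'e inequality bounds the variance of $N(z_\perp)$ by $\eps^{-2}$. Thus \eqref{eq:g2} fails with probability at most $1/9$, and $(\E N(z)^2)^{1/2}\le m+2/\eps$. For fixed $X$, the Gaussian vector $Qz_\perp$ has covariance at most $I$. Adding an independent centered Gaussian makes it standard, so convexity of $N^2$ gives $\E_zN(Qz_\perp)^2\le\E N(z)^2$. By Markov's inequality, \eqref{eq:g3} and \eqref{eq:g4} each fail with probability at most $1/10$.

For $\ell\ge1$ and $0<|w|\le1/2$, we have
\[
 \Pr(|w\cdot z_\perp|>\ell)\le2e^{-\ell^2/(2|w|^2)}
 \le2e^{-\ell^2}e^{-1/(4|w|^2)}\le8|w|^2e^{-\ell^2}.
\]
Take $\ell=5\sqrt{\log n}$ and sum over $i$ using \eqref{eq:w}. The left side of \eqref{eq:g5} then has mean at most $2n^{-24}\le p/10$. So \eqref{eq:g5} also fails with probability at most $1/10$. All five conditions therefore hold with probability at least $e^{-2t^2}/6$. Fix such a $z$ for the rest of the proof.

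Put $g=N(z)$. Condition \eqref{eq:g1} gives
\begin{equation}\label{eq:glower}
 g\ge t/(2\eps).
\end{equation}
Since $|z-z_\perp|\le2t$, condition \eqref{eq:g2} implies $m\le g+2t/\eps+3/\eps\le11g$. It follows from \eqref{eq:g3} that
\begin{equation}\label{eq:second}
 \bigl(\E_XN(Qz)^2\bigr)^{1/2}\le\sqrt{10}\cdot15g+2t/\eps\le52g.
\end{equation}
Also $|z|\le4\sqrt n$. By \eqref{eq:w} and \eqref{eq:g5}, with probability at least $1-p$ over $X$,
\begin{equation}\label{eq:zeta}
 \|\zeta\|_\infty+|\zeta|/\sqrt n\le5\sqrt{\log n}+t+2\le L.
\end{equation}

Because $1<g\le4\sqrt n/\eps$, one of the queries $y=2^{-i}z$ satisfies $1<N(y)\le2$. This point lies outside $K+\eps B$, so the oracle returns a halfspace. Normalize its normal $a$ to have length one, and put $d=a\cdot y$. Then
\begin{equation}\label{eq:returned}
 K\subset P'\subset\{x:a\cdot x\le d+\eps\}.
\end{equation}

Suppose first that $d\le\eps$. The variable $a^TQa$ takes values in $[0,1]$ and has mean $1/2$. It is therefore at least $1/4$ with probability at least $1/3$. On this event $|X^Ta|^2=a^TSa\ge a^TQa\ge1/4$. By Lemma~\ref{lem:W}(i), the hypotheses of Lemma~\ref{lem:cut} hold with $s=2\eps$ and $\lambda=1/2$.

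Suppose next that $d>\eps$. Then \eqref{eq:returned} gives $h_{K'}(a)\le d+2\eps\le3d$. Furthermore, $a\cdot z=2^id\ge dg/2$. Consider the random variable $Y=a\cdot Qz$. Its mean is given by \eqref{eq:Q}, while \eqref{eq:gauge} and \eqref{eq:second} control its positive part:
\[
 \E_XY=\tfrac12\,a\cdot z\ge dg/4,
 \qquad
 (\E_XY_+^2)^{1/2}\le156\,dg.
\]
Cauchy--Schwarz gives
\[
 \frac{dg}4\le\frac{dg}8+156\,dg\,\sqrt{\textstyle\Pr_X(Y\ge dg/8)}.
\]
Hence $\Pr_X(Y\ge dg/8)\ge1248^{-2}>2p$.

Set $\lambda=dg/(8L)$ and $s=2d$. With probability at least $p$, both $Y\ge dg/8$ and \eqref{eq:zeta} hold. In that case $(X^Ta/\lambda)\cdot\zeta=Y/\lambda\ge L$, and Lemma~\ref{lem:W}(ii) gives $W(X^Ta/\lambda)\ge1$. Finally, $s\ge d+\eps\ge\eps$, and \eqref{eq:glower} yields
\[
 \frac\lambda s=\frac g{16L}\ge\frac t{32L\eps}=A.
\]
Lemma~\ref{lem:cut} applies in this case as well.
\end{proof}

\section{Upper and lower query bounds}\label{sec:queries}

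\subsection{Separation and membership}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the theorem for every oracle of tolerance $\eta/2$. Since $K\subset RB$, each returned halfspace can be replaced by one with rational coefficients that satisfies \eqref{eq:weak} with tolerance $\eta$. Only countably many polytopes can then occur. The choices of Section~\ref{sec:potential} depend on $P$ and the known parameters alone, so they can be fixed in advance for each polytope and require no queries.

Start from $P_1=[-R,R]^n$ and perform
\[
 k=\left\lceil\frac{480e^{2t^2}\Delta}{p\tau}\right\rceil
\]
rounds. Let $P_i$ be the polytope at the start of round $i$, and let $c_i$ be its center. Choose $i$ uniformly from $\{1,\ldots,k\}$, and return $c_i$ and $\eps\cE_{P_i}$.

Call round $i$ \emph{bad} if $c_i+\eps\cE_{P_i}\not\subset K$. This is determined before its Gaussian vector is drawn. The potential never increases. By Lemma~\ref{lem:ray}, its conditional expected decrease in a bad round is at least $p\tau e^{-2t^2}/48$. Its total decrease is at most $\Delta$, by Lemma~\ref{lem:range}. The expected number of bad rounds is therefore at most $k/10$.

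Thus the selected round is not bad with probability at least $9/10$. In that case Lemma~\ref{lem:outer} gives
\[
 c_i+\eps\cE_{P_i}\subset K\subset c_i+400n\,\cE_{P_i}.
\]
The ratio is $400n/\eps=O(n\sqrt{\log n}/t)$. Each round makes $O(\log n)$ queries and $1/\tau=O(\log^2n)$, which proves \eqref{eq:queries}. The two special cases follow by taking $t=1$ and $t=\max\{1,\sqrt{(\gamma/2)\log n}\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:membership}]
Rescale so that $R=1$. We use the following result of \cite{LSV18}. If $rB\subset K\subset B$ and $0<\delta<r$, there is a randomized procedure that makes $O(n\log(n/(r\delta)))$ membership queries and is correct with probability at least $1-\delta$. On input $y$, it either asserts that $y\in K+\delta B$ or returns a unit vector $a$ such that $a\cdot x\le a\cdot y+\delta$ whenever $x+\delta B\subset K$.

By convexity, $(1-\delta/r)K+\delta B\subset K$. The returned vector therefore satisfies $a\cdot x\le a\cdot y+\delta+\delta/r$ on all of $K$. Choose $\delta=(r/n)^{O(1)}$ small enough that $2\delta/r\le\eta/2$ and that all calls made in Theorem~\ref{thm:main} are answered correctly with probability at least $9/10$. Each call then costs $O(n\log(nR/r))$ membership queries, and the corollary follows.
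\end{proof}

\subsection{Sheared boxes}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $k=\lfloor n/2\rfloor$, $l=n-k$, $M=R/(rn^2)$, and $q=\lfloor M/(2\rho)\rfloor\ge2$. For each $k\times l$ matrix $V$ with entries in $\{1/q,2/q,\ldots,1\}$, define
\[
 K_V=\{(x,y)\in\R^l\times\R^k:\|x\|_\infty\le M,\ \|y-Vx\|_\infty\le1\}.
\]
Then $n^{-1/2}B\subset K_V\subset n^{3/2}MB$. After a common dilation, these $q^{kl}$ bodies satisfy the hypotheses of the proposition.

No output is a $\rho$-rounding of two of them. Indeed, suppose that \eqref{eq:rounding} holds for both $K_V$ and $K_{V'}$. Passing to difference bodies gives $K_V\subset\rho\cE\subset\rho K_{V'}$. Apply this to the point $(Me_j,MVe_j)$ to obtain $M\|(V-V')e_j\|_\infty\le\rho$ for each $j$. Since $M/q\ge2\rho$, we conclude that $V=V'$.

Choose $V$ uniformly, and fix the random choices of the algorithm so that it succeeds on at least half of the bodies. Its decision tree then has at least $q^{kl}/2$ leaves. A membership query has two possible answers, so at least $kl\log_2q-1$ such queries are needed. For separation, let the oracle return a violated defining inequality of $K_V$. There are at most $1+2l+2kq^l\le4nq^l$ possible answers. The number of queries is therefore at least
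\[
 \frac{kl\log q-\log2}{l\log q+\log(4n)}=\Omega(n).\qedhere
\]
\end{proof}

These bounds determine the query complexity up to logarithmic factors. We do not know whether ratio $\widetilde O(n)$ can be reached for nonsymmetric bodies with both $\widetilde O(n)$ separation queries and polynomial running time.

\appendix
\section{Polynomial-time variants}\label{app:poly}

The shallow-cut method tests an inner ellipsoid along all of its axes \cite{GLS88}. Using one random test per step, together with a potential that falls by a constant at every cut, gives the following elementary bounds. Here the oracle is exact, and time is counted in arithmetic operations.

\begin{proposition}\label{prop:poly}
With $O(n\log(nR/r))$ separation queries and time polynomial in $n$ and $\log(R/r)$, one can find an $O(n^{3/2})$-rounding with probability at least $4/5$. If $K=-K$, the same resources give an $O(n\sqrt{\log(nR/r)})$-rounding.
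\end{proposition}

\begin{proof}
Let $\omega$ be uniform on the unit sphere. Since $\E\omega_1^2=1/n$ and $\E\omega_1^4\le3/n^2$, the Paley--Zygmund inequality gives $\Pr(\omega_1\ge1/(2\sqrt n))\ge3/32$. Hence, for an invertible matrix $M$,
\begin{equation}\label{eq:test}
 c+\frac{MB}{2\sqrt n}\not\subset K
 \quad\Longrightarrow\quad
 \Pr(c+M\omega\notin K)\ge\frac3{32}.
\end{equation}
Each of the two algorithms maintains a pair $(c,M)$, repeatedly queries $c+M\omega$, and updates the pair after a rejection. We show that at most $k_0=O(n\log(nR/r))$ rejections can occur. By \eqref{eq:test}, the expected number of steps at which the inner inclusion fails is then at most $11k_0$. It suffices to run $110k_0$ steps and return the inner ellipsoid from a uniformly chosen one.

For a general body, maintain an admissible polytope $P$. Let $\bar x$ and $\Sigma$ be the mean and covariance of the uniform measure on $P$. Then $P\subset\bar x+(n+1)\Sigma^{1/2}B$ \cite[Theorem~4.1]{KLS95}. Since $P$ is explicit, the algorithm of \cite{KLS97} finds, in polynomial time and without querying $K$, a point $c$ and a matrix $C$ with
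\[
 |\Sigma^{-1/2}(c-\bar x)|\le\tfrac1{20},\qquad \tfrac12\Sigma\preceq C\preceq\Sigma.
\]
The total failure probability of these computations can be made less than $1/10$. Take $M=C^{1/2}/20$, so that $K\subset c+O(n)MB$. Every query $y$ satisfies $|\Sigma^{-1/2}(y-\bar x)|\le1/10$. By \eqref{eq:grunbaum}, each returned halfspace removes at least a quarter of the volume of $P$. Since $P$ always contains a ball of radius $r$, the bound on the number of rejections follows.

For a symmetric body, take $c=0$ and $M=\Lambda^{-1/2}$, starting from $\Lambda=R^{-2}I$. After a rejection, normalize the returned normal by $a^T\Lambda^{-1}a=1$ and replace $\Lambda$ by $\Lambda+aa^T$. Symmetry gives $|a\cdot x|\le1$ on $K$. After $k$ rejections we therefore have $x^T\Lambda x\le1+k$ on $K$, while $\det\Lambda=2^kR^{-2n}$. Since $rB\subset K$, it follows that $2^k\le((1+k)R^2/r^2)^n$. Thus $k=O(n\log(nR/r))$, and the ratio is at most $2\sqrt{n(1+k)}$.
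\end{proof}

\end{document}
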